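\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]

\newcommand{\m}{\mathrm{m}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\title{A general obstruction to locking-free shell elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A thin shell carries its load either by bending or by stretching, and a
general-purpose shell element should converge uniformly in the thickness in
both cases. Each case can be handled alone, but it has remained open whether
one element can handle both on general meshes. This paper shows that none can.
We give two cylindrical panels and a sequence of uniform meshes on which every
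element with a bounded number of unknowns and a nonnegative local energy either
locks or is too flexible by an unbounded factor. The element may be
nonconforming, mixed or stabilized, and may depend on the thickness in any way.
The failure occurs once the thickness is below $e^{-C/h}$, and no power of $h$
can replace this threshold. {\bf MSC 2020}: 65N30, 74K25, 74S05.
\emph{Keywords}: Finite element method, shell, membrane locking, spurious mode.
\end{abstract}

\section{Introduction}
Codes for thin structures are usually built around a single shell element,
which is expected to work for any shape, any supports and any thickness $t$.
The energy that this element must reproduce has a bending part of weight one
and a membrane part of weight $t^{-2}$. If the load does work on some
displacement that does not stretch the midsurface, the shell is
\emph{bending-dominated}. If the supports exclude all such displacements, then
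under suitable loads the shell is \emph{membrane-dominated}, and it is stiffer
by a factor of order $t^{-2}$. Chapelle and Bathe~\cite{CB98,CB11} formulated
the resulting requirement: one scheme should converge in both regimes,
uniformly in $t$. For plates, which have no second regime, uniformly convergent
elements have long been available~\cite{BFS}.

Conforming methods deal well with the membrane regime but \emph{lock} in the
bending regime~\cite{Pit}. Indeed, Choi, Palma, Sanchez-Palencia and
Vilari\~no~\cite{CPSV} proved that every conforming piecewise polynomial scheme
locks for certain shells. The usual remedy is to weaken the membrane energy.
Arnold and Brezzi~\cite{AB}, Bramble and Sun~\cite{BS}, and Chapelle and
Stenberg~\cite{CS} obtained robust estimates for bending-dominated shells in
this way, under various hypotheses. The MITC elements~\cite{DB,CB11} and the
Regge interpolation of Neunteufel and Sch\"oberl~\cite{NS} perform well in
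computations, and Havu and Pitk\"aranta~\cite{HP1,HP2} analyzed a bilinear
element in both regimes on special rectangular meshes.

However, a weakened membrane energy may admit spurious modes, which spoil the
membrane regime. The result of~\cite{CPSV} does not apply once the energy has
been changed, and so leaves room for an element that weakens it by just the
right amount. As far as we know, the literature contains neither such an
element for general meshes nor a proof that it cannot exist.

In this paper we show that it cannot exist. One step resembles Kirby's
theory of transforming finite elements~\cite{Kirby}. There, a space defined by
constraints is handled by adjoining the constraint functionals to the nodes of
a larger space, and nodes that outnumber the dimension of a space are connected
by linear relations that survive push-forward. We apply similar devices to a block
of cells. For an element that is stiff enough in the membrane regime, they
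yield a finite difference relation that every displacement of moderate energy
nearly satisfies. The relation transmits the effect of the supports across the
generators of a cylinder, which the true shell does not do. Two ideas
are borrowed. Finding an annihilating polynomial by counting, and using it to
determine a lattice function in all but finitely many directions, is familiar
in symbolic dynamics~\cite{BL,KS}. We make that step quantitative with
exponential weights of Carleman type.

The test problems and the class of methods are defined in
\S~\ref{sec:prelim}. The main theorem is proved in \S~\ref{sec:theory}, where
we also treat other boundary discretizations and other shell models. In
\S~\ref{sec:whatif} we show that its hypotheses on the mesh and on the
thickness are both needed. Finally, \S~\ref{sec:elements} draws the
consequences for existing elements.

\section{Definitions and preliminaries}
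\label{sec:prelim}
Our shells are pieces of the cylinder
$(s,\theta)\mapsto(s,\cos\theta,\sin\theta)$, whose \emph{generators} are the
lines of constant $\theta$. In the coordinates $x=s-\theta$ and $y=s+\theta$,
we put
\[
S=(-1,2)\times(-2,1),\qquad \Omega=(-1,1)^2,\qquad
L=S\setminus\overline\Omega,\qquad \Gamma=\partial S\cap\partial L,
\]
as in Figure~\ref{fig:panels}. Both $S$ and $\Omega=\{|s|+|\theta|<1\}$ are
convex and symmetric under $s\mapsto-s$, and $\theta\le0$ on $\overline L$.

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=1.2]
\fill[lightgray] (-1,-2)--(2,-2)--(2,1)--(1,1)--(1,-1)--(-1,-1)--cycle;
\draw (-1,-1) rectangle (1,1);
\draw[line width=2pt] (-1,-1)--(-1,-2)--(2,-2)--(2,1)--(1,1);
\draw[fill=cyan] (-0.5,-0.5) to[bend left=25] (0.5,0.5) -- cycle;
\draw[dashed] (-1,-1)--(1,1);
\node at (0.5,-0.5) {$\Omega$};
\node at (1.5,-1.5) {$L$};
\node at (-0.35,0.35) {$D$};
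\node at (2.25,-0.5) {$\Gamma$};
\end{tikzpicture}
\end{center}
\caption{The panel $L$ is membrane-dominated, and adding $\Omega$ makes it
bending-dominated. The thick line is clamped and the dashed line is the
generator $\theta=0$. Locking will occur in the lens $D$.}
\label{fig:panels}
\end{figure}

In Koiter's model, a displacement $u=(u_1,u_2,w)$ has axial, circumferential
and normal components. Its membrane and bending strains are
\begin{align*}
\gamma_{11}&=\partial_su_1,&
\gamma_{12}&=\tfrac12(\partial_\theta u_1+\partial_su_2),&
\gamma_{22}&=\partial_\theta u_2+w,\\
\rho_{11}&=\partial_s^2w,&
\rho_{12}&=\partial_s\partial_\theta w-\partial_su_2,&
\rho_{22}&=\partial_\theta^2w-2\partial_\theta u_2-w.
\end{align*}
We write $\|\cdot\|_{\mathbb C}$ for the $L^2$ norm weighted by the constant,
positive definite elasticity tensor. After scaling, the energy is
\[
a_t(u)=\|\rho(u)\|_{\mathbb C}^2+t^{-2}\|\gamma(u)\|_{\mathbb C}^2,
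\qquad 0<t\le1 .
\]
It is taken over the space $V$ of fields in $H^1\times H^1\times H^2$ for which
$u$ and $\partial_nw$ vanish on the clamped edges. We use the classical fact
that $a_1^{1/2}$ is an equivalent norm on $V$ when the clamped edges have
positive length~\cite{BCM}. A field with $\gamma(u)=0$ is
\emph{inextensional}. The \emph{compliance} under a pressure $f$ is the work
done by $f$ at equilibrium, which equals
\[
c_t(f)=\sup\{(f,w)^2:\ u\in V,\ a_t(u)\le1\}.
\]

\begin{definition}
\emph{Problem $\m$} is the panel $L$ clamped on $\Gamma$. Its space of loads
$\cF^\m$ consists of the $f\in C^\infty(\overline S)$ that vanish on $\Omega$,
and each nonzero one is a \emph{test load}. \emph{Problem $\bb$} is the panel
$S$ clamped on $\Gamma$, with $\cF^\bb=C^\infty(\overline S)$. Its test loads
are those with $(f,w)\ne0$ for some inextensional $u\in V$.
\end{definition}

The next result is all that the main theorem uses about the shell model.

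\begin{proposition}
\label{prop:exact}
For each test load there is a constant $C_f$ such that, for $0<t\le1$,
\[
C_f^{-1}t^2\le c^\m_t(f)\le C_ft^2,\qquad
C_f^{-1}\le c^\bb_t(f)\le C_f
\]
in the respective problems. Every nonzero smooth $f\ge0$ supported in
$\{\theta>0\}$ is a test load for Problem $\bb$.
\end{proposition}
\begin{proof}
The formal adjoint of $\gamma$ acts on symmetric tensors by
\[
\gamma^*\sigma=(-\partial_s\sigma_{11}-\partial_\theta\sigma_{12},\
-\partial_s\sigma_{12}-\partial_\theta\sigma_{22},\ \sigma_{22}).
\]
For $g$ smooth on $\overline S$, the equation $\gamma^*\sigma=g$ is solved by
integrating along generators:
\begin{equation}
\label{eq:stress}
\sigma_{22}=g_3,\qquad
\sigma_{12}=-\int_0^s(g_2+\partial_\theta\sigma_{22}),\qquad
\sigma_{11}=-\int_0^s(g_1+\partial_\theta\sigma_{12}).
\end{equation}
If $g$ vanishes on $\Omega$, so does $\sigma$. Take $g=(0,0,f)$ in Problem
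$\m$. At each point of $\partial L$ either $u$ or $\sigma$ vanishes, so that
$(f,w)=(\sigma,\gamma(u))\le C_ft\,a_t(u)^{1/2}$. This is the upper bound, and
$a_t\le t^{-2}a_1$ gives the lower one.

In Problem $\bb$, the upper bound follows from $a_t\ge a_1$. The lower bound
follows by inserting an inextensional field, whose energy does not depend on
$t$. For the last claim, use the inextensional field
$u=(0,-\theta_+^3/3,\theta_+^2)$, where $\theta_+=\max(\theta,0)$.
\end{proof}

We mesh the $(x,y)$ plane by the cells
\[
K_z=\Bigl(\frac{z_1}{N_1},\frac{z_1+1}{N_1}\Bigr)\times
\Bigl(\frac{z_2}{N_2},\frac{z_2+1}{N_2}\Bigr),\qquad z\in\mathbb Z^2,
\]
and put $h=1/N_2$. These meshes fit both panels. Throughout, $(N_1,N_2)$ runs
through a sequence with $N_2$ strictly increasing and
$N_2/N_1\to\alpha\in(0,\infty)$. A cell may be split further, for instance
into two triangles, provided all cells are split alike. We identify a union of
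cells with its set of indices and measure distances between cells by
$|z-z'|_\infty$. Let $F_z$ be the translation and scaling that maps $K_z$ onto
$\hat K=(0,1)^2$.

By an \emph{energy} we mean a positive semidefinite quadratic form on a
subspace, extended by $+\infty$ outside it. Linear constraints are thus
included in the energy.

\begin{definition}
\label{def:local}
A \emph{local method} consists of integers $\nu,r\ge1$ and, for each mesh and
each thickness, the following data.
\begin{itemize}
\item A field $U$ assigns a vector $U_z\in\mathbb R^\nu$ to each cell. Its
normal displacement on $K_z$ is $w_U=(\Psi U_z)\circ F_z$, where
$\Psi:\mathbb R^\nu\to L^2(\hat K)$ is linear. The unit vectors in the range of
$\Psi$ lie in a compact set independent of the mesh and the thickness.
\item Each finite set $G$ of cells has an energy $E_G$, depending on
$(U_z)_{z\in G}$. It is unchanged when $G$ and $U$ are translated together. If
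$G\subset G'$, then $E_G(U)\le E_{G'}(U)$, with equality when $U$ vanishes on
all cells within distance $r$ of the complement of $G$.
\item The clamping is represented by an energy $E_\Gamma$, depending only on
the cells of $L$ that lie within $r$ layers of $\Gamma$.
\end{itemize}
The discrete energies of the two problems are $\cE^\m=E_L+E_\Gamma$ and
$\cE^\bb=E_S+E_\Gamma$, and the discrete compliance is
\[
c_{t,h}(f)=\sup\{(f,w_U)^2:\ \cE(U)\le1\}\in[0,\infty].
\]
\end{definition}

When the discrete equations are solvable, $c_{t,h}(f)$ is the work done by $f$
on their solution. The compactness condition holds, for example, for piecewise
polynomials of bounded degree. The definition contains no consistency or
conformity requirement, and no restriction on how the data vary with $h$ and
$t$.

\begin{example}
\label{ex:assembly}
In ordinary assembly, $U_z$ lists the degrees of freedom of a cell, expressed
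in a frame that moves with the cell. Any two cells are related by a screw
motion of the cylinder, so a frame-indifferent element gives all of them the
same positive semidefinite stiffness matrix $\mathsf K$. We take
$E_G(U)=\sum_{z\in G}U_z^T\mathsf KU_z$ if shared degrees of freedom agree, and
$E_G(U)=\infty$ otherwise. This is a local method with $r=1$. It does not
matter whether $\mathsf K$ comes from reduced integration, from interpolating
the strains, or from eliminating local stresses.
\end{example}

Uniform splines and penalties on jumps fit the definition in the same way. The
failures proved below are by unbounded factors, so they extend to any method
whose energies are uniformly equivalent to those of a local method.

\begin{definition}
A method \emph{converges uniformly} on a problem if, for each test load,
\[
\lim_{h\to0}\ \sup_{0<t\le1}\Bigl|\frac{c_{t,h}(f)}{c_t(f)}-1\Bigr|=0 .
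\]
\end{definition}

This is a weak form of robustness in the sense of Babu\v{s}ka and
Suri~\cite{BaS}. It asks for no rate and concerns a single number. When the
discrete displacements lie in $V$, the Cauchy--Schwarz inequality bounds the
relative error in the compliance by the relative error in the energy norm.

\section{Locking theory when the mesh is not aligned with the generators}
\label{sec:theory}
We fix a local method, put $R=5\nu r$, and assume in this section that
\begin{equation}
\label{eq:alpha}
\alpha\ \text{is not a quotient of two positive integers smaller than }R.
\end{equation}
An irrational $\alpha$ satisfies this for all methods at once. For a given
method, one may also take $N_2/N_1=(R+1)/R$, which includes the uniform
refinements of one coarse mesh.

For a fixed mesh and thickness, define the \emph{flexibilities}
\begin{align*}
\Phi^\m&=\sup\{\|w_U\|^2_{L^2(L)}:\ \cE^\m(U)\le1\},\\
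\Phi^\bb(G)&=\sup\{\|w_U\|^2_{L^2(G)}:\ \cE^\bb(U)\le1\},\qquad G\subset S.
\end{align*}
Our aim is an inequality that links them. Choose an orthonormal basis for the
range of $\Psi$. Each member $\psi$ gives a node on every cell,
\begin{equation}
\label{eq:nodes}
\ell_z(U)=|K_z|^{1/2}(\Psi U_z,\psi)_{\hat K},
\end{equation}
and $\|w_U\|^2_{L^2(K_z)}$ is the sum of the squares of these nodes, of which
there are at most $\nu$. We work with one $\psi$ at a time.

\subsection{A relation among the nodes}
Consider the block $Q=\{0,\dots,R-1\}^2$ and its enlargement
$Q^+=\{-r,\dots,R-1+r\}^2$. Problem $\m$ controls the fields that vanish on the
frame $Q^+\setminus Q$. Much as in the treatment of constrained spaces
in~\cite{Kirby}, we reach the other fields by adjoining the constraints as
nodes.

\begin{lemma}
\label{lem:relation}
Let $h$ be small and $\Phi^\m<\infty$. There are numbers $p_d$, $d\in Q$, with
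$\sum p_d^2=1$, such that
\begin{equation}
\label{eq:relation}
\Bigl|\sum_{d\in Q}p_d\,\ell_{z+d}(U)\Bigr|^2\le\Phi^\m\,E_{z+Q^+}(U)
\end{equation}
for every $z$ and every $U$ with $E_{z+Q^+}(U)<\infty$.
\end{lemma}
\begin{proof}
By translation it suffices to take $z=0$. Write $E=E_{Q^+}$. Let $X$ be the
space of fields on $Q^+$ with finite energy, and $X_0$ the subspace of those
that vanish on the frame. For small $h$, a translate of $Q^+$ lies in $L$, away
from the cells on which $E_\Gamma$ depends. A member $U_0$ of $X_0$, moved
there and extended by zero, has $\cE^\m=E(U_0)$. Therefore
\begin{equation}
\label{eq:X0}
\sum_{d\in Q}\ell_d(U_0)^2\le\Phi^\m E(U_0),\qquad U_0\in X_0 .
\end{equation}

Among the coordinates on the frame, choose functionals
$\lambda_1,\dots,\lambda_J$ that are independent on $X$ and have common null
space $X_0$. Their number satisfies
\[
J\le\nu(|Q^+|-|Q|)=4\nu r(R+r)\le24\nu^2r^2<R^2 .
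\]
Let $\phi_i\in X$ minimize $E$ subject to $\lambda_j(\phi_i)=\delta_{ij}$. A
minimizer exists, since a nonnegative quadratic polynomial attains its
infimum, and it is $E$-orthogonal to $X_0$. Every $U\in X$ thus splits as
\[
U=U_0+\sum_{i=1}^J\lambda_i(U)\phi_i,\qquad U_0\in X_0,\qquad E(U_0)\le E(U).
\]
The $R^2$ nodes $\ell_d$ are linearly dependent on the span of the $\phi_i$.
So there is a unit vector $p$ for which $\sum p_d\ell_d$ annihilates every
$\phi_i$. Then $\sum p_d\ell_d(U)=\sum p_d\ell_d(U_0)$, and
\eqref{eq:relation} follows from \eqref{eq:X0} and the Cauchy--Schwarz
inequality.
\end{proof}

The coefficients $p_d$ depend on $h$ and $t$, and we know nothing about them
beyond their normalization. The next step is therefore carried out for all $p$
at once.

\subsection{Continuation across a generator}
Let $(s_z,\theta_z)$ be the midpoint of $K_z$. Then
\[
\theta_{z+d}-\theta_z=h\vartheta_d,\qquad
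\vartheta_d=\tfrac12(d_2-d_1N_2/N_1).
\]
By \eqref{eq:alpha}, there is $\kappa=\kappa(R,\alpha)>0$ such that, for small
$h$,
\begin{equation}
\label{eq:sep}
|\vartheta_d-\vartheta_{d'}|\ge\kappa\qquad\text{for distinct }d,d'\in Q.
\end{equation}
Put $A=2R(2+\alpha)$. Since $|s|\le3/2$ on $S$, for small $h$ we also have
\begin{equation}
\label{eq:A}
|\vartheta_d|\le A,\qquad |s_{z+d}^2-s_{z+d'}^2|\le Ah
\qquad(d,d'\in Q,\ z+Q\subset S).
\end{equation}
We define
\[
T=1+\kappa^{-1}R^4\log(4R^2),\qquad \epsilon=\frac1{2TA},\qquad
D=\{0<\theta<\epsilon(\tfrac14-s^2)\}\subset\Omega .
\]
These depend only on $\nu$, $r$ and $\alpha$.

\begin{lemma}
\label{lem:dominant}
For each unit vector $(p_d)_{d\in Q}$ there are $\tau\in[1,T]$ and $d^*\in Q$
such that $|p_{d^*}|\ge R^{-1}e^{-2TA}$ and
\[
|p_d|\,e^{\tau(\vartheta_d-\vartheta_{d^*})}\le\frac{|p_{d^*}|}{4R^2}
\qquad\text{for all }d\ne d^* .
\]
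\end{lemma}
\begin{proof}
Consider the affine functions $\tau\mapsto\log|p_d|+\tau\vartheta_d$ with
$p_d\ne0$. By \eqref{eq:sep}, two of them differ by less than $\log(4R^2)$ only
on an interval of length at most $2\kappa^{-1}\log(4R^2)$. There are fewer than
$R^4/2$ pairs, so some $\tau\in[1,T]$ avoids all these intervals. Let $d^*$
index the largest function at this $\tau$. This gives the second claim. The
first follows from \eqref{eq:A}, because some $|p_d|$ is at least $1/R$.
\end{proof}

\begin{lemma}
\label{lem:carleman}
Let $h$ be small and let $p$ be any unit vector. Suppose that the numbers
$v_z$, $z\in S$, satisfy
\[
|v_z|\le H\ \text{on }S,\qquad |v_z|\le\delta\ \text{on }L,\qquad
\Bigl|\sum_{d\in Q}p_dv_{z+d}\Bigr|\le\delta\ \text{whenever }z+Q^+\subset S.
\]
Then on every cell that meets $D$,
\[
|v_z|\le e^{-\epsilon/(4h)}H+e^{4T/h}\delta .
\]
How small $h$ must be does not depend on $p$ or $v$.
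\end{lemma}
\begin{proof}
Take $\tau$ and $d^*$ from Lemma~\ref{lem:dominant}. Let
$\varphi=\theta+\epsilon s^2$, and write $\varphi_z$ for its value at the
midpoint of $K_z$. We have $\varphi\ge-2$ on $S$. On the two sides $x=-1$ and
$y=1$ of $\Omega$ we have $\theta=1-|s|$, and so
\begin{equation}
\label{eq:free}
\varphi-\epsilon=(1-|s|)\bigl(1-\epsilon(1+|s|)\bigr)\ge0 .
\end{equation}
Let $\mu=\max_{z\in S}e^{-\tau\varphi_z/h}|v_z|$ be attained at $z^*$, and put
$z=z^*-d^*$. There are three cases.

If $z^*\in L$, then $\mu\le e^{2\tau/h}\delta$.

If $z^*\in\Omega$ and $z+Q^+\not\subset S$, then $z^*$ is within $R+r$ cells of
one of the two sides in \eqref{eq:free}. For small $h$ this gives
$\varphi_{z^*}\ge3\epsilon/4$, and so $\mu\le e^{-3\tau\epsilon/(4h)}H$.

Otherwise $z+Q^+\subset S$. Maximality, \eqref{eq:A} and
$e^{\tau\epsilon A}\le2$ give
\[
|v_{z+d}|\le e^{\tau(\varphi_{z+d}-\varphi_{z^*})/h}|v_{z^*}|
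\le2e^{\tau(\vartheta_d-\vartheta_{d^*})}|v_{z^*}| .
\]
By Lemma~\ref{lem:dominant},
\[
|p_{d^*}v_{z^*}|\le\delta+\sum_{d\ne d^*}|p_dv_{z+d}|
\le\delta+\tfrac12|p_{d^*}v_{z^*}| ,
\]
and hence $\mu\le2Re^{2TA}e^{2\tau/h}\delta$.

Finally, $\varphi<\epsilon/4$ on $D$. For small $h$, a cell $z$ that meets $D$
therefore has $\varphi_z\le\epsilon/2$ and
$|v_z|\le e^{\tau\epsilon/(2h)}\mu$. Since $1\le\tau\le T$ and $\epsilon\le1$,
the claim follows in each case.
\end{proof}

\subsection{The two regimes}
Together, the lemmas give an inequality in which the thickness does not appear.

\begin{theorem}
\label{thm:flex}
Under \eqref{eq:alpha}, a local method satisfies
\begin{equation}
\label{eq:flex}
\Phi^\bb(D)\le e^{-\epsilon/(4h)}\,\Phi^\bb(S)+e^{9T/h}\,\Phi^\m
\end{equation}
for all $t$ and all $h\le h_0$, where $h_0$ depends only on $\nu$, $r$ and the
sequence of meshes.
\end{theorem}
\begin{proof}
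We may assume that the right side is finite. Let $\cE^\bb(U)\le1$ and put
$v_z=\ell_z(U)$. By monotonicity of the energies, $\cE^\m(U)\le1$, and
$E_{z+Q^+}(U)\le1$ whenever $z+Q^+\subset S$. In view of
Lemma~\ref{lem:relation}, the hypotheses of Lemma~\ref{lem:carleman} hold with
$H^2=\Phi^\bb(S)$ and $\delta^2=\Phi^\m$. We square its conclusion and sum over
the functions $\psi$ in \eqref{eq:nodes} and the cells meeting $D$, to obtain
\[
\|w_U\|^2_{L^2(D)}\le Ch^{-2}
\bigl(e^{-\epsilon/(2h)}\Phi^\bb(S)+e^{8T/h}\Phi^\m\bigr).
\]
For small $h$, this implies \eqref{eq:flex}.
\end{proof}

The true shell behaves differently. As $t\to0$, it becomes rigid in Problem
$\m$, while in Problem $\bb$ its flexibility in $D$ stays bounded above and
below. It remains to express the conflict in terms of fixed smooth loads.

\begin{theorem}
\label{thm:main}
Let a local method and a sequence of meshes satisfying \eqref{eq:alpha} be
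given, and choose any thicknesses $0<t_h\le e^{-5T/h}$. Then at least one of
the following holds.
\begin{itemize}
\item[(a)] The method is too flexible: for some test load in one of the two
problems,
\[
\limsup_{h\to0}\ \frac{c_{t_h,h}(f)}{c_{t_h}(f)}=\infty .
\]
\item[(b)] The method locks in Problem $\bb$: at thickness $t_h$ we have
$\Phi^\bb(D)\le e^{-\epsilon/(5h)}$ for all small $h$, and for every nonzero
smooth $f\ge0$ supported in $D$,
\[
\lim_{h\to0}\ \frac{c_{t_h,h}(f)}{c_{t_h}(f)}=0 .
\]
\end{itemize}
In particular, no local method converges uniformly on both problems.
\end{theorem}
\begin{proof}
Suppose that (a) fails. We treat the two problems together, with
$\omega_h=t_h^2$ in Problem $\m$ and $\omega_h=1$ in Problem $\bb$. By
Proposition~\ref{prop:exact},
\[
\limsup_{h\to0}\ c_{t_h,h}(f)/\omega_h<\infty
\]
for each test load. The test loads span $\cF$ and $c_{t,h}^{1/2}$ is
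subadditive, so the same holds for all $f\in\cF$. Thus the Fr\'echet space
$\cF$ is the union of the sets
\[
\{f\in\cF:\ c_{t_h,h}(f)\le k\,\omega_h\ \text{for all }h\le1/k\},
\qquad k=1,2,\dots
\]
These sets are closed, convex and symmetric, because $c_{t,h}^{1/2}$ is a
supremum of moduli of continuous linear functionals. By Baire's theorem, one of
them contains a neighborhood of zero. So there are $C$ and $q$ such that, for
small $h$,
\begin{equation}
\label{eq:baire}
c_{t_h,h}(f)\le C\omega_h\|f\|_{C^q}^2\qquad\text{for all }f\in\cF .
\end{equation}

By the compactness condition in Definition~\ref{def:local}, there are finitely
many $\hat g_j\in C_c^\infty(\hat K)$, independent of $h$ and $t$, such that
\[
\|\hat w\|_{L^2(\hat K)}\le2\max_j|(\hat g_j,\hat w)_{\hat K}|
\]
for all $\hat w$ in the range of $\Psi$. For a cell $K_z$ of the panel, the
function $g_{j,z}=\hat g_j\circ F_z$, extended by zero, belongs to $\cF$ and has
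$\|g_{j,z}\|_{C^q}\le Ch^{-q}$. If $\cE(U)\le1$, then \eqref{eq:baire} gives
\[
\|w_U\|^2_{L^2(K_z)}\le4|K_z|^{-1}\max_j(g_{j,z},w_U)^2
\le C\omega_hh^{-2q-2}.
\]
Summing over the cells yields $\Phi^\m\le Ch^{-2q-4}t_h^2$ and
$\Phi^\bb(S)\le Ch^{-2q-4}$, where $q$ is the larger of the two exponents
obtained. By Theorem~\ref{thm:flex},
\[
\Phi^\bb(D)\le Ch^{-2q-4}\bigl(e^{-\epsilon/(4h)}+e^{-T/h}\bigr)
\le e^{-\epsilon/(5h)}
\]
for small $h$. For $f$ as in (b), we have
$c_{t_h,h}(f)\le\Phi^\bb(D)\|f\|_{L^2}^2$, while the exact compliance is
bounded below by Proposition~\ref{prop:exact}.
\end{proof}

\subsection{Generalizations}
\subsubsection{Other treatments of free edges}
Definition~\ref{def:local} allows any treatment of the clamped edges, but adds
nothing along the free ones. These roles can be exchanged. Let Problem $\m'$ be
the panel $\Omega$ clamped on all sides, with every nonzero smooth $f$ as a
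test load. Let Problem $\bb'$ be $\Omega$ clamped on $x=1$ and $y=-1$, with
test loads defined as in Problem $\bb$.

\begin{theorem}
\label{thm:variant}
Suppose that clamping is imposed by setting $U=0$ outside $\Omega$. Let
$\cE^{\m'}=E_G$, where $G$ is $\Omega$ enlarged by $r$ layers of cells, and let
$\cE^{\bb'}$ be any energy with $\cE^{\bb'}\ge E_S$. Then
Theorem~\ref{thm:main} holds for Problems $\m'$ and $\bb'$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:exact} holds with the same proof, the boundary terms in
Problem $\m'$ vanishing because $u=0$ on $\partial\Omega$. Define the
flexibilities with norms over $\Omega$. In Lemma~\ref{lem:relation}, place the
translate of $Q^+$ inside $\Omega$. In Theorem~\ref{thm:flex}, the hypothesis
on $L$ now holds because $v_z=0$ there. The rest is unchanged.
\end{proof}

This version covers methods that project the membrane strain onto a
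\emph{continuous} finite element space, although the projection is not local.
The squared norm of the projection is the least value of
$\|\eta\|_{\mathbb C}^2$ over piecewise polynomials $\eta$ such that
$\eta-\gamma(u)$ is orthogonal to each basis function of that space. We add
$\eta$ to the unknowns, and include in $E_G$ the constraints whose basis
functions are supported in $G$.

\subsubsection{Other shell models}
Proposition~\ref{prop:exact}, and hence Theorem~\ref{thm:main}, also holds for
Naghdi's model. Its energy contains the same membrane term, is
coercive~\cite{BCM}, and does not depend on $t$ for inextensional fields
without transverse shear.

Nor is vanishing Gaussian curvature needed. The shallow shell model with
\[
\gamma=\varepsilon(u_1,u_2)+w\begin{bmatrix}0&\beta\\ \beta&1\end{bmatrix},
\qquad\rho=\nabla^2w,\qquad\beta\ne0,
\]
describes a hyperbolic paraboloid and has constant coefficients. The field
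$(-\frac23\beta\theta_+^3,-\frac13\theta_+^3,\theta_+^2)$ is inextensional. In
place of \eqref{eq:stress}, we use the stress whose Airy function solves
$\partial_s(\partial_s-2\beta\partial_\theta)\chi=f$, which is found by two
integrations along lines. So Proposition~\ref{prop:exact} holds for Problems
$\m'$ and $\bb'$, and Theorem~\ref{thm:variant} applies.

\section{What if the mesh is aligned, or the shell is thicker?}
\label{sec:whatif}
Theorem~\ref{thm:main} assumes that the mesh does not follow the generators and
that the shell is very thin. We now show that both assumptions matter.

\subsection{Aligned meshes}
The test problems are not difficult in themselves. On an aligned mesh, an
ordinary element solves both of them.

\begin{proposition}
\label{prop:aligned}
Let $N_1=N_2$, and cut each cell along the diagonal that lies on a generator.
Let $V_h$ consist of the fields in $V$ that are quintic on each triangle. The
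Galerkin method on $V_h$ converges uniformly on Problems $\m$ and $\bb$.
\end{proposition}
\begin{proof}
Since $c_{t,h}\le c_t$, it suffices to show that
$\liminf c_{t_h,h}/c_{t_h}\ge1$ along any subsequence with $t_h\to t_*$. Smooth
fields vanishing near $\Gamma$ are dense in $V$, so Argyris interpolation shows
that each $u\in V$ is a limit of fields $u_h\in V_h$. Inserting these in the
supremum settles the case $t_*>0$. It also settles $t_*=0$ in Problem $\m$,
where $t_h^2a_{t_h}(u_h)\to\|\gamma(u)\|_{\mathbb C}^2$ and
$t^{-2}c_t(f)\le\sup_u(f,w)^2/\|\gamma(u)\|_{\mathbb C}^2<\infty$.

In Problem $\bb$, weak compactness shows that $c_t(f)$ tends, as $t\to0$, to
the supremum of $(f,w)^2/a_1(u)$ over inextensional $u$. So it is enough to
approximate such a field by inextensional members of $V_h$. Solving
$\gamma(u)=0$ gives
\[
u_1=\phi(\theta),\qquad u_2=\chi(\theta)-s\phi'(\theta),\qquad
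w=s\phi''(\theta)-\chi'(\theta),
\]
and the clamping forces $\phi=\chi=0$ for $\theta<0$. After a small shift
toward larger $\theta$ and a mollification, we may assume that $\phi$ and
$\chi$ are smooth and vanish for $\theta\le\delta$, with some $\delta>0$.
Approximating them by $C^3$ quartic splines with knots on the mesh lines
$\theta=jh/2$ gives the required fields.
\end{proof}

\subsection{Thickness bounded below by a power of $h$}
We return to any $\alpha$. Let $B_z$ be the $C^1$ biquadratic B-spline centered
at the midpoint $\xi_z$ of $K_z$. We use these functions for all three
components, omitting those whose support contains both a cell of $L$ and a cell
outside $S$. The resulting fields lie in $V$. With $\Pi$ the averaging over
cells, we take the partially reduced energy, in the spirit of~\cite{AB},
\begin{equation}
\label{eq:reduced}
\cE(u)=a_1(u)+(t^{-2}-1)\|\Pi\gamma(u)\|_{\mathbb C}^2 .
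\end{equation}
This is a local method with $r=2$.

\begin{proposition}
\label{prop:algebraic}
Let $k\ge1$ be any integer and let $h^k\le t_h\le1$. Then neither alternative
of Theorem~\ref{thm:main} holds for the method \eqref{eq:reduced}.
\end{proposition}
\begin{proof}
For smooth $u$, let $\mathcal Iu=\sum u(\xi_z)B_z$. The value of
$\Pi\gamma(\mathcal Iu)$ on $K_z$ is a nine-point difference formula with
coefficients of size $O(h^{-1})$, and it equals $\gamma(u)(\xi_z)$ for linear
$u$. By Taylor's theorem it has the form
\[
\sum_{j<k}h^j(\mathcal D_ju)(\xi_z)+O(h^k),\qquad\mathcal D_0=\gamma,
\]
where the $\mathcal D_j$ are differential operators with constant coefficients,
bounded uniformly in $h$.

We first exclude (b). Let $f\ge0$ be nonzero and supported in
$\{\theta>\delta\}$, with $\delta>0$. Take $u^0=(0,-\chi,\chi')$, where
$\chi(\theta)$ is smooth, vanishes for $\theta\le\delta$, and has $\chi'>0$ for
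$\theta>\delta$. For $1\le j<k$, solve
$\gamma(u^j)=-\sum_{i=1}^j\mathcal D_iu^{j-i}$ by integrating from $s=0$, first
for $u^j_1$ and then for $u^j_2$. The third equation determines $w^j$. All
$u^j$ vanish for $\theta\le\delta$. For small $h$, the field
$\mathcal I\sum_jh^ju^j$ is therefore in the discrete space. It is bounded in
$V$, tends to $u^0$ in $L^2$, and has $\Pi\gamma=O(h^k)$. Its energy is
bounded, so $c_{t_h,h}(f)$ is bounded below.

In Problem $\bb$, alternative (a) is excluded by $\cE\ge a_1$. For
$f\in\cF^\m$, we expand
\[
|K_z|^{-1}(f,B_z)=\sum_{j<k}h^jf_j(\xi_z)+O(h^k),
\]
where each $f_j$ is a combination of derivatives of $f$ and so vanishes on
$\Omega$. For $0\le j<k$, use \eqref{eq:stress} to solve
$\gamma^*\sigma^j=(0,0,f_j)-\sum_{i=1}^j\mathcal D_i^*\sigma^{j-i}$. Let
$\sigma_h$ be the piecewise constant stress with values
$\sum_jh^j\sigma^j(\xi_z)$. It is bounded and vanishes on $\Omega$. Each
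retained B-spline that is active on $L$ is supported in $\overline S$, so the
adjoint of the difference formula applies to it. Summing over these B-splines,
and using the $L^2$ stability of their coefficients, we find
\[
|(f,w)-(\sigma_h,\Pi\gamma(u))|\le Ch^k\|u\|_{L^2(L)}
\]
for every discrete $u$. As $\cE\ge a_1$ and
$\cE\ge t^{-2}\|\Pi\gamma\|_{\mathbb C}^2$, it follows that
$c_{t_h,h}(f)\le C(t_h+h^k)^2\le Ct_h^2$. With Proposition~\ref{prop:exact},
this excludes (a).
\end{proof}

\section{Consequences for particular elements}
\label{sec:elements}
A conforming Galerkin method has $c_{t,h}\le c_t$, so alternative (a) cannot
occur. Every such local method therefore locks in Problem $\bb$, which recovers
the phenomenon of~\cite{CPSV}. This includes the element of
Proposition~\ref{prop:aligned} as soon as the ratio $N_2/N_1$ tends to an
irrational number.

The MITC shell elements, elements with reduced integration or with assumed or
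enhanced strains, the mixed elements of~\cite{AB}, and hybridized elements with
Regge interpolation all fall under Example~\ref{ex:assembly} once their local
variables are eliminated. None of them converges uniformly on both problems.
Any of them that avoids locking in Problem $\bb$ must be too flexible by an
unbounded factor under some smooth pressure. Changing the tying points, raising
the degree to any fixed value, or letting a stabilization parameter depend on
$h$ and $t$ does not alter this conclusion.

The theorem does not say which alternative holds for a given nonconforming
element. It also does not predict poor results at the thicknesses met in
practice. By Proposition~\ref{prop:algebraic}, an element can avoid both
alternatives as long as $t$ stays above a power of $h$, so numerical
experiments need not reveal the obstruction.

\section{Conclusions}
Uniform error estimates for shell elements have been proved for one regime at a
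time, or on meshes adapted to the geometry. This work shows that some such
restriction is necessary. An element that is stiff enough for a
membrane-dominated panel imposes a difference relation on its displacements,
and on a mesh that is not aligned with the generators this relation locks a
bending-dominated panel. The argument does not cover nonsymmetric
discretizations, methods whose number of unknowns per cell grows without bound,
or methods that treat congruent cells differently. It also leaves a gap between
the algebraic thicknesses of Proposition~\ref{prop:algebraic} and the
exponential ones of Theorem~\ref{thm:main}. A natural replacement for the goal
of uniform convergence is an element of fixed degree that converges on general
shells and meshes, uniformly for $t\ge h^k$, for every $k$.

\begin{thebibliography}{99}
\bibitem{AB} D.~N. Arnold and F.~Brezzi.
Locking-free finite element methods for shells.
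\emph{Math. Comp.}, 66:1--14, 1997.

\bibitem{BaS} I.~Babu\v{s}ka and M.~Suri.
On locking and robustness in the finite element method.
\emph{SIAM J. Numer. Anal.}, 29:1261--1293, 1992.

\bibitem{BCM} M.~Bernadou, P.~G. Ciarlet, and B.~Miara.
Existence theorems for two-dimensional linear shell theories.
\emph{J. Elasticity}, 34:111--138, 1994.

\bibitem{BL} M.~Boyle and D.~Lind.
Expansive subdynamics.
\emph{Trans. Amer. Math. Soc.}, 349:55--102, 1997.

\bibitem{BS} J.~H. Bramble and T.~Sun.
A locking-free finite element method for Naghdi shells.
\emph{J. Comput. Appl. Math.}, 89:119--133, 1998.

\bibitem{BFS} F.~Brezzi, M.~Fortin, and R.~Stenberg.
Error analysis of mixed-interpolated elements for Reissner--Mindlin plates.
\emph{Math. Models Methods Appl. Sci.}, 1:125--151, 1991.

\bibitem{CB98} D.~Chapelle and K.~J. Bathe.
Fundamental considerations for the finite element analysis of shell structures.
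\emph{Comput. \& Structures}, 66:19--36, 1998.

\bibitem{CB11} D.~Chapelle and K.~J. Bathe.
\emph{The Finite Element Analysis of Shells: Fundamentals}.
Springer, second edition, 2011.

\bibitem{CS} D.~Chapelle and R.~Stenberg.
Stabilized finite element formulations for shells in a bending dominated state.
\emph{SIAM J. Numer. Anal.}, 36:32--73, 1998.

\bibitem{CPSV} D.~Choi, F.~J. Palma, E.~Sanchez-Palencia, and M.~A. Vilari\~no.
Membrane locking in the finite element computation of very thin elastic shells.
\emph{RAIRO Mod\'el. Math. Anal. Num\'er.}, 32:131--152, 1998.

\bibitem{DB} E.~N. Dvorkin and K.~J. Bathe.
A continuum mechanics based four-node shell element for general non-linear
analysis. \emph{Eng. Comput.}, 1:77--88, 1984.

\bibitem{HP1} V.~Havu and J.~Pitk\"aranta.
Analysis of a bilinear finite element for shallow shells I: Approximation of
inextensional deformations. \emph{Math. Comp.}, 71:923--943, 2002.

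\bibitem{HP2} V.~Havu and J.~Pitk\"aranta.
Analysis of a bilinear finite element for shallow shells II: Consistency error.
\emph{Math. Comp.}, 72:1635--1653, 2003.

\bibitem{KS} J.~Kari and M.~Szabados.
An algebraic geometric approach to Nivat's conjecture.
\emph{Inform. and Comput.}, 271:104481, 2020.

\bibitem{Kirby} R.~C. Kirby.
A general approach to transforming finite elements.
arXiv:1706.09017, 2017.

\bibitem{NS} M.~Neunteufel and J.~Sch\"oberl.
Avoiding membrane locking with Regge interpolation.
\emph{Comput. Methods Appl. Mech. Engrg.}, 373:113524, 2021.

\bibitem{Pit} J.~Pitk\"aranta.
The problem of membrane locking in finite element analysis of cylindrical
shells. \emph{Numer. Math.}, 61:523--542, 1992.
\end{thebibliography}

\end{document}
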